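\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\dpi}{\mathrm d\pi}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\re}{Re}

\title[Integrating representations from generators]{Integrating representations of locally convex Lie algebras from generators}
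\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a simply connected Lie group modelled on a locally convex space, and let $\al$ be a representation of its Lie algebra $\fg$ by skew-symmetric operators on a dense domain $\D$ of a Hilbert space. We show that $\al$ comes from a unitary representation of $G$ if every element $x$ of a set generating a dense subalgebra passes one of two tests. Either $\al(x)$ generates a unitary group which preserves $\D$, or $\D$ is generated, as a module, by quasi-analytic vectors for $\al(x)$. The group may be any regular or locally exponential Lie group. If all of $\fg$ is tested, it need only have a one-parameter subgroup in every direction.

In finite dimensions the classical criteria are those of Nelson \cite{NEL}, of Flato, Simon, Snellman and Sternheimer \cite{FSSS,SI}, and of Jorgensen and Moore \cite{JM}. The closest predecessor of our theorem is due to Merigon \cite{MER}. He considers a Banach--Lie algebra which is a finite direct sum of closed subspaces $\fa_j$. For all $x$ in these subspaces he assumes that $\al(x)$ is essentially skew-adjoint, that $e^{\al(x)}$ preserves $\D$, and that
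\begin{equation}\label{E:comrel}
e^{\al(x)}\al(y)e^{-\al(x)}=\al(\Ad(\exp x)y),\qquad y\in\fg.
\end{equation}
He also derives \eqref{E:comrel} from the continuity of $t\mapsto\al(y)e^{t\al(x)}v$, and, on a larger domain, from the analyticity of all vectors of $\D$. A weaker hypothesis of the first kind remains in the finite dimensional result \cite[Theorem 9.1]{JM}. Beyond Banach spaces, Neeb \cite{NEE} integrates analytic positive functionals for Baker--Campbell--Hausdorff (BCH) groups, and Toledano Laredo \cite{TL} has a criterion of Nelson type, based on a dominating self-adjoint operator. For regular groups with barrelled Lie algebra, Janssens and Neeb \cite{JN} characterise integrability by the smooth solvability of all the equations $\psi'=\al(\xi(t))\psi$.

Three steps take us beyond these results. First, \eqref{E:comrel} is a consequence of the invariance of $\D$ alone. The proof is a category argument, suggested by the answer of Maslyuchenko and Mykhaylyuk \cite{MM} to Baire's question on separately differentiable solutions of $\partial_sf+\partial_tf=0$. Second, a weak form of \eqref{E:comrel} follows from a generating family of quasi-analytic vectors, in the sense of Nussbaum \cite{NUS}, although the adjoint action need not be analytic. Here we borrow the cut-off functions used for Holmgren's theorem \cite{HOR}. Third, we do without coordinates of the second kind and solve $\psi'=\al(\xi(t))\psi$ directly in $L^2([-T,T],\cH)$. This combines Howland's treatment of time-dependent equations \cite{HOW} with an idea going back to Poulsen \cite{POU}: a projection which commutes with a group preserves differentiable vectors. This step needs no regularity of $G$, which can fail even for complete model spaces \cite{HS}.

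As an application, Carleman's condition on generators is sufficient for the noncommutative moment problem. We also prove the Trotter formula for every regular Lie group. One point is left open. For a group which is neither regular nor locally exponential we need a normality condition on the generating set, {\bf (S3)} below. We have not been able to remove it, and we know no example where it fails.

Section~\ref{S:2} contains the statements. The commutation relation is proved in Section~\ref{S:3} and used in Section~\ref{S:4} to lift paths from $G$ to the unitary group. Section~\ref{S:5} treats the Trotter formula, and Section~\ref{S:6} completes the proofs.

\section{Main results}\label{S:2}

Lie groups are modelled on Hausdorff locally convex spaces, see \cite{GN,NEE3}. Scalar products are linear in the first variable. A \emph{path} in $G$ is a smooth map $\ga:\R\to G$ with $\ga(0)=1$, and $\delta\ga=\ga^{-1}\ga'$ is its left logarithmic derivative. If $x\in\fg$ is tangent to a smooth one-parameter subgroup, this subgroup is unique and is written $\exp tx$. The group is \emph{regular} if each $\xi\in C^\infty([0,1],\fg)$ equals $\delta\ga$ for a smooth curve $\ga$ starting at $1$, and $\evol(\xi):=\ga(1)$ depends smoothly on $\xi$. It is \emph{locally exponential} if $\exp$ is defined and smooth on $\fg$ and is a local diffeomorphism at $0$. Banach--Lie groups have both properties.

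Throughout, $G$ is connected and simply connected, and $S\subseteq\fg$ is a subset with the following properties:
\begin{enumerate}
\item[{\bf (S1)}] Every $x\in S$ is tangent to a smooth one-parameter subgroup.
\item[{\bf (S2)}] The Lie algebra generated by $S$ is dense in $\fg$.
\item[{\bf (S3)}] The closed subgroup $H$ generated by $\exp(\R S)$ is normal in $G$.
\end{enumerate}
The last one holds if $H=G$, and also if $S$ is invariant under $\Ad(G)$, for instance if $S=\fg$. For the usual classes of groups only {\bf (S2)} is a restriction.

\begin{pro}\label{P:S}
If $G$ is regular or locally exponential, then {\bf (S2)} implies {\bf (S1)} and {\bf (S3)}.
\end{pro}

Let $\fg_0\subseteq\fg$ be a Lie subalgebra containing $S$, and let $\al:\fg_0\to\End(\D)$ be a representation by skew-symmetric operators on a dense subspace $\D$ of a complex Hilbert space $\cH$. We say that $\al$ \emph{integrates} to a continuous unitary representation $\pi$ of $G$ on $\cH$ if $\D$ lies in the space $\cH^\infty$ of smooth vectors of $\pi$ and $\dpi(y)|_\D=\al(y)$ for $y\in\fg_0$. This forces all the maps
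\begin{equation}\label{E:cont}
\fg_0^k\to\cH,\quad(y_1,\dots,y_k)\mapsto\al(y_1)\cdots\al(y_k)v,\qquad v\in\D,\ k\geq1,
\end{equation}
to be continuous. We call $\al$ \emph{continuous} if they are, and we then define $\al(y)v\in\cH$ for all $y\in\fg$ by continuity.

If $\fg_0=\fg$ is a Fr\'echet space, it suffices to assume this for $k=1$, which is the \emph{strong continuity} of \cite{MER}. Indeed, by skew-symmetry \eqref{E:cont} then has a closed graph in each variable, and separately continuous multilinear maps on Fr\'echet spaces are continuous.

A vector $v\in\D$ is \emph{quasi-analytic} for $\al(x)$ if $\sum_{n\geq1}\|\al(x)^nv\|^{-1/n}=\infty$. Analytic vectors are quasi-analytic. When $\al(x)$ is essentially skew-adjoint, $e^{t\al(x)}$ denotes the group generated by its closure. For $x\in S$ we consider two conditions:
\begin{enumerate}
\item[{\bf (I)}] $\al(x)$ is essentially skew-adjoint and $e^{t\al(x)}\D\subseteq\D$ for all $t\in\R$.
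\item[{\bf (Q)}] The quasi-analytic vectors for $\al(x)$ generate $\D$ as a $\fg_0$-module.
\end{enumerate}

\begin{theo}\label{T}
Let $\al$ be continuous, and suppose that each $x\in S$ satisfies {\bf (I)} or {\bf (Q)}. Then $\al$ integrates to a unique continuous unitary representation of $G$.
\end{theo}

We deduce this from a necessary and sufficient criterion.

\begin{theo}\label{T:crit}
Let $\al$ be continuous and let $\al(x)$ be essentially skew-adjoint for every $x\in S$. Then $\al$ integrates if and only if
\begin{equation}\label{E:weak}
\ps{e^{t\al(x)}\al(y)v,w}=-\ps{e^{t\al(x)}v,\al(\Ad(\exp tx)y)w}
\end{equation}
for all $x,y\in S$, $t\in\R$ and $v,w\in\D$. In that case the representation of $G$ is unique.
\end{theo}

The first corollary is immediate from Proposition~\ref{P:S} and Theorem~\ref{T}. For a Banach--Lie group and $S=\bigcup\fa_j$ it contains \cite[Theorem 1]{MER}, with the hypothesis \eqref{E:comrel} deleted, and both corollaries of that theorem.

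\begin{cor}\label{C:1}
Let $G$ be a simply connected Fr\'echet--Lie group which is regular or locally exponential. A strongly continuous representation of $\fg$ integrates to $G$ if the elements satisfying {\bf (I)} or {\bf (Q)} generate a dense subalgebra of $\fg$.
\end{cor}

The second corollary extends the existence theorem of \cite{NEE} from analytic functionals on BCH groups to Carleman's condition. Let $\mathcal U$ be the complex enveloping algebra of $\fg_0$, with the involution given by $y^*=-y$ for $y\in\fg_0$.

\begin{cor}\label{C:2}
Let $\lambda$ be a positive functional on $\mathcal U$ such that $\lambda(y_1\cdots y_k)$ is continuous on $\fg_0^k$ for every $k$, and
$$\sum_{n\geq1}|\lambda(x^{2n})|^{-1/(2n)}=\infty\qquad\text{for every }x\in S.$$
Then $G$ has a continuous unitary representation $\pi$ with a smooth cyclic vector $v$ such that $\lambda(D)=\ps{\dpi(D)v,v}$ for $D\in\mathcal U$. The pair $(\pi,v)$ is unique up to equivalence.
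\end{cor}

Both conditions in Theorem~\ref{T} are sharp in the following sense. In Nelson's example \cite[VIII.5]{RS} the generators of $\R^2$ act by essentially skew-adjoint operators, and each vector stays in $\D$ for a short time, but the groups do not commute. So the invariance in {\bf (I)} cannot be made local.

Next, let $(M_n)$ be any positive log-convex sequence with $\sum M_n^{-1/n}<\infty$. There is a nonzero $v\in C_c^\infty(\R)$ with $\|v^{(n)}\|_{L^2}\leq M_n$ for all $n$ \cite[Theorem 1.3.5]{HOR}. Let $\D$ be spanned by the right translates of $v$ and their derivatives, and let $\cH$ be its closure in $L^2(\R)$. Then $-d/dt$ on $\D$ does not integrate, because right translations on $\cH$ are isometric but not surjective. So no faster growth can be allowed in {\bf (Q)}.

\section{The commutation relation}\label{S:3}

From now on $\al$ is continuous. In this section we enlarge the domain, and then show that each of {\bf (I)} and {\bf (Q)} implies \eqref{E:weak}.

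The larger domain is a variant of that of the adjoint representation \cite{POW}; compare also \cite{FSSS,MER}. Let $\F$ consist of all $u\in\cH$ for which there are continuous $k$-linear maps $u_k:\fg^k\to\cH$, $k\geq1$, with
\begin{equation}\label{E:F}
\ps{u_k(y_1,\dots,y_k),w}=(-1)^k\ps{u,\al(y_k)\cdots\al(y_1)w},\qquad y_i\in\fg_0,\ w\in\D.
\end{equation}
These maps are unique. We put $\be(y)u:=u_1(y)$.

\begin{lem}\label{L:F}
\begin{enumerate}
\item[(a)] $\be$ is a representation of $\fg$ on $\F$ which extends $\al$, and $\be(y_1)\cdots\be(y_k)u=u_k(y_1,\dots,y_k)$.
\item[(b)] Let $\E\subseteq\F$ be the $\fg$-submodule generated by $\D$. Each $u\in\E$ is the limit of a net $(v_i)$ in $\D$ with $\be(y)v_i\to\be(y)u$ for all $y\in\fg$. The operators $\be(y)$ are skew-symmetric on $\E$.
\item[(c)] If $\al(x)$ is essentially skew-adjoint for every $x\in S$, then the operators $\be(y)$ are skew-symmetric on $\F$.
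\end{enumerate}
\end{lem}

\begin{proof}
(a) The maps \eqref{E:cont} extend continuously to $\fg^k$, so $\D\subseteq\F$ and $\be$ extends $\al$. For $u\in\F$ the maps $u_{k+1}(\,\cdot\,,\dots,\cdot\,,y)$ satisfy \eqref{E:F} for the vector $u_1(y)$, first when $y\in\fg_0$ and then for all $y$ by continuity. This gives the invariance of $\F$ and the formula. In the same way \eqref{E:F} gives $u_2(y,z)-u_2(z,y)=u_1([y,z])$.

(b) For $u=\be(z_1)\cdots\be(z_k)v$ with $v\in\D$, approximate the $z_j$ by elements of $\fg_0$ and use (a). Skew-symmetry holds on $\D$ by continuity in $y$, and passes to $\E$ by this approximation.

(c) The elements $y$ for which $\be(y)$ is skew-symmetric form a closed subalgebra. It contains each $x\in S$, since $\be(x)\subseteq-\al(x)^*=\overline{\al(x)}$.
\end{proof}

\begin{lem}\label{L:cov}
Suppose that $\al(x)$ is essentially skew-adjoint for every $x\in S$. For $g\in G$ and a unitary operator $U$ the following are equivalent:
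\begin{enumerate}
\item[(a)] $\ps{U\be(y)v,w}=-\ps{Uv,\be(\Ad(g)y)w}$ for all $y\in S$ and $v,w\in\D$;
\item[(b)] $U\F=\F$ and $U\be(y)U^{-1}=\be(\Ad(g)y)$ for all $y\in\fg$.
\end{enumerate}
Hence the pairs $(g,U)$ with these properties form a closed subgroup $\widehat G$ of $G\times\mathrm U(\cH)$, where $\mathrm U(\cH)$ carries the strong topology.
\end{lem}

\begin{proof}
By Lemma~\ref{L:F}(c), (b) implies (a). Assume (a) and write $\sigma=\Ad(g)$. By Lemma~\ref{L:F}(b) the relation extends to $v,w\in\E$. The elements $y$ for which it holds on $\E$ form a closed subspace, and applying it twice shows that they form a subalgebra. So it holds for all $y\in\fg$. Iteration gives
$$\ps{U\be(\sigma^{-1}y_1)\cdots\be(\sigma^{-1}y_k)v,w}=(-1)^k\ps{Uv,\be(y_k)\cdots\be(y_1)w}.$$
Thus $U\E\subseteq\F$, and $\be(\sigma y)U=U\be(y)$ on $\E$. Now let $u\in\F$, $w\in\D$ and $y_i\in\fg_0$. By Lemma~\ref{L:F}(c),
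\begin{align*}
(-1)^k\ps{U^{-1}u,\al(y_k)\cdots\al(y_1)w}
&=(-1)^k\ps{u,\be(\sigma y_k)\cdots\be(\sigma y_1)Uw}\\
&=\ps{U^{-1}\be(\sigma y_1)\cdots\be(\sigma y_k)u,w}.
\end{align*}
Therefore $U^{-1}\F\subseteq\F$ and $\be(y)U^{-1}=U^{-1}\be(\sigma y)$ on $\F$. Finally, the complex conjugate of the relation in (a), known for all $y\in\fg$, is the same relation for $(g^{-1},U^{-1})$. So $U\F\subseteq\F$ as well.
\end{proof}

We turn to condition {\bf (I)}. The point of the next lemma is that the function $a$ is not assumed to be locally bounded, or even locally integrable. It can also be deduced from \cite{MM}, applied to $\ps{a(t),U_sw}$.

\begin{lem}\label{L:baire}
Let $(U_t)$ be a strongly continuous unitary group with generator $A$, and let $\D$ be a dense $(U_t)$-invariant subspace of the domain of $A$. Let $a:\R\to\cH$ be a map such that, for every $w\in\D$, the function $\ps{a(t),w}$ is differentiable with derivative $-\ps{a(t),Aw}$. Then $a(t)=U_ta(0)$.
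\end{lem}

\begin{proof}
Put $F(t)=U_{-t}a(t)$. Suppose that $a$ is bounded on an open interval. Then it is weakly continuous there, and for $w\in\D$ and $w_t=U_tw\in\D$,
$$\frac{\ps{F(t+h)-F(t),w}}h=\Big\langle a(t+h),\frac{w_{t+h}-w_t}h\Big\rangle+\frac{\ps{a(t+h)-a(t),w_t}}h$$
tends to $\ps{a(t),Aw_t}-\ps{a(t),Aw_t}=0$. So $F$ is constant on that interval.

Let $Z$ be the closed set of points near which $a$ is unbounded. On each component of $\R\setminus Z$ we have $a(t)=U_tc$ for some $c$. This persists at the end points, because $\ps{a(t),w}$ is continuous for $w\in\D$. In particular $\|a\|$ is constant on the closure of each component.

Assume that $Z\neq\emptyset$. The function $\|a\|$ is a supremum of continuous functions, hence lower semicontinuous. By Baire's theorem there are an open interval $J$ meeting $Z$ and a constant $M$ with $\|a\|\leq M$ on $J\cap Z$. Every point of $J\setminus Z$ lies in a component with an end point in $J\cap Z$. So $\|a\|\leq M$ on all of $J$, contrary to $J\cap Z\neq\emptyset$. Hence $Z=\emptyset$ and $F$ is constant.
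\end{proof}

In the rest of this section we fix $x\in S$ and write $y_t=\Ad(\exp tx)y$, so that $\frac d{dt}y_t=[x,y_t]$.

\begin{pro}\label{P:I}
If $x$ satisfies {\bf (I)}, then \eqref{E:weak} holds for all $y\in\fg$.
\end{pro}

\begin{proof}
Let $U_t=e^{t\al(x)}$, $v\in\D$ and $a(t)=\be(y_t)U_tv$. For $w\in\D$ the function $\ps{a(t),w}=-\ps{U_tv,\be(y_t)w}$ is differentiable, with derivative
$$\ps{U_tv,\be(x)\be(y_t)w-\be([x,y_t])w}=\ps{U_tv,\be(y_t)\be(x)w}=-\ps{a(t),\al(x)w}.$$
Lemma~\ref{L:baire} gives $\be(y_t)U_tv=U_t\be(y)v$.
\end{proof}

For condition {\bf (Q)} we need a quantitative form of the Denjoy--Carleman theorem, essentially due to Bang \cite{BANG}.

\begin{lem}\label{L:bang}
Let $K_0,\dots,K_N>0$, with $K_{q-1}/K_q$ nonincreasing in $q$. Let $f\in C^N([0,T])$ satisfy $f^{(n)}(0)=0$ and $|f^{(n)}|\leq K_n$ for $0\leq n\leq N$. If $0\leq m<N$ and $4T\leq\sum_{q=m+1}^NK_{q-1}/K_q$, then $|f(T)|\leq2^{-m}K_0$.
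\end{lem}

\begin{proof}
Let $t_q=\min\big(T,\frac14\sum_{j=q+1}^NK_{j-1}/K_j\big)$. We show by downward induction on $q$ that $|f^{(n)}(t_q)|\leq2^{n-q}K_n$ for $n\leq q$. This is clear for $q=N$. Assume it for $q$, and let $n<q$ and $h=t_{q-1}-t_q\leq K_{q-1}/(4K_q)$. Taylor's formula, with remainder of order $q-n$, gives
$$|f^{(n)}(t_{q-1})|\leq\sum_{j=0}^{q-n}2^{n+j-q}K_{n+j}\frac{h^j}{j!}\leq2^{n-q}K_n\exp\Big(\frac{2hK_q}{K_{q-1}}\Big)\leq2^{n-q+1}K_n.$$
Since $t_m=T$, the case $q=m$, $n=0$ is the claim.
\end{proof}

\begin{pro}\label{P:Q}
If $x$ satisfies {\bf (Q)}, then $\al(x)$ is essentially skew-adjoint and \eqref{E:weak} holds for all $y\in\fg$.
\end{pro}

\begin{proof}
Let $A=\be(x)|_\E$. By Lemma~\ref{L:F}(b) it has the same closure as $\al(x)$. Choose a strongly continuous unitary group $(V_t)$, on a Hilbert space containing $\cH$, whose generator extends $A$. It exists because $A\oplus(-A)$ has equal deficiency indices.

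Fix a quasi-analytic unit vector $v\in\D$ and elements $y^1,\dots,y^k\in\fg$, $k\geq0$. Consider on $\E$ the operators
$$B(r)=\be(y^1_r)\cdots\be(y^k_r),\qquad B^+(r)=(-1)^k\be(y^k_r)\cdots\be(y^1_r).$$
By {\bf (Q)} the vectors $u=B(0)v$ obtained in this way span $\E$. For $w\in\E$ the curves $B(r)w$ and $B^+(r)w$ are smooth, and $\partial_r^jB(r)w=((\ad A)^jB(r))w$. The identity $A^nB=\sum_j\binom nj((\ad A)^jB)A^{n-j}$ therefore gives
\begin{equation}\label{E:leib}
\ps{A^nB(r)v,w}=\sum_{j=0}^n\binom nj\ps{A^{n-j}v,\partial_r^jB^+(r)w},\qquad w\in\E.
\end{equation}
We have no bounds for these $r$-derivatives, so we average over $r$.

\smallskip
\emph{The averaging measures.} Let $M_n=\|A^nv\|$ and $c_n=M_{n-1}/M_n$, with $c_n=\infty$ if $Av=0$. The sequence $(c_n)$ is nonincreasing because $M_n^2\leq M_{n-1}M_{n+1}$. Carleman's inequality $\sum(c_1\cdots c_n)^{1/n}\leq e\sum c_n$ shows that $\sum c_n=\infty$.

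Fix $T>0$. For an integer $m\geq1$ put $a_n=\min(1/m,c_n)$. Then $\sum a_{2q}=\infty$, and we let $N$ be minimal with $\sum_{q=m+1}^Na_{2q}\geq8T$. It follows that $\sum_{j\leq2N}a_j\leq R:=16T+5$. Let $\mu_m$ be the convolution of the uniform probability measures on the intervals $[-a_j,a_j]$, $1\leq j\leq2N$. It is supported in $[-R,R]$, has mean zero and has variance at most $R/m$. So $\mu_m$ tends to the point mass at $0$ as $m\to\infty$.

Put $P_n=(a_1\cdots a_n)^{-1}$ and $K_n=2^n(a_2a_4\cdots a_{2n})^{-1}\geq1$. As $(a_n)$ is nonincreasing,
$$M_n\leq P_n,\qquad P_jP_{n-j}\leq P_n,\qquad2^nP_n\leq K_n,\qquad2^nP_{2n}^{1/2}\leq K_n.$$
Averaging over $[-a_j,a_j]$ turns a derivative into a difference quotient. Hence, for every smooth $b:\R\to\cH$,
\begin{equation}\label{E:cut}
\Big\|\int b^{(j)}(t+r)\,d\mu_m(r)\Big\|\leq P_j\sup_{|s|\leq R+T}\|b(s)\|,\qquad j\leq2N,\ 0\leq t\leq T.
\end{equation}
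Since $K_{q-1}/K_q=a_{2q}/2$, Lemma~\ref{L:bang} applies. If $f$ is smooth on $[0,T]$, all its derivatives vanish at $0$, and $|f^{(n)}|\leq CK_n$ for $0\leq n\leq N$, then
\begin{equation}\label{E:small}
|f(T)|\leq2^{-m}C.
\end{equation}

Below, $C$ denotes constants independent of $m$ and $n$. Let
$$u_{m,n}=\int A^nB(r)v\,d\mu_m(r).$$
Then $u_{m,0}\to u$ and $\partial_t^nV_tu_{m,0}=V_tu_{m,n}$. For $n\leq N$, \eqref{E:leib} with $w=B(s)v$ and \eqref{E:cut} give
\begin{align*}
\|u_{m,n}\|^2&=\Big|\iint\ps{A^{2n}B(r)v,B(s)v}\,d\mu_m(r)\,d\mu_m(s)\Big|\\
&\leq C\sum_{j=0}^{2n}\binom{2n}jM_{2n-j}P_j\leq C4^nP_{2n}\leq CK_n^2.
\end{align*}

\smallskip
\emph{Essential skew-adjointness.} Let $\psi\in\cH$ be orthogonal to $(1-A)\E$. Then $\ps{u_{m,n},\psi}=\ps{u_{m,0},\psi}$ for all $n$, so \eqref{E:small} applies to
$$f(t)=\ps{V_tu_{m,0},\psi}-e^t\ps{u_{m,0},\psi}.$$
Letting $m\to\infty$ we get $\ps{V_Tu,\psi}=e^T\ps{u,\psi}$. The left side is bounded in $T$, so $\ps{u,\psi}=0$, and hence $\psi=0$. The same argument applies to $-x$. Thus $A$ is essentially skew-adjoint, and we may take $V_t=e^{t\al(x)}$.

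\smallskip
\emph{The commutation relation.} For $w\in\E$ let
$$f(t)=\ps{V_tu_{m,0},w}-\Big\langle V_tv,\int B^+(t+r)w\,d\mu_m(r)\Big\rangle.$$
By \eqref{E:leib}, $f^{(n)}(0)=0$ for all $n\geq0$. By \eqref{E:cut}, for $n\leq N$ we have on $[0,T]$
$$|f^{(n)}|\leq CK_n+C\sum_{j=0}^n\binom njM_{n-j}P_j\leq CK_n.$$
So \eqref{E:small} yields, as $m\to\infty$,
$$\ps{V_TB(0)v,w}=\ps{V_Tv,B^+(T)w}.$$
Replacing $x$ by $-x$ covers $T<0$. Apply this identity once to $(y,y^1,\dots,y^k)$ and $w$, and once to $(y^1,\dots,y^k)$ and $\be(y_T)w$. The result is
$$\ps{V_T\be(y)u,w}=-\ps{V_Tv,B^+(T)\be(y_T)w}=-\ps{V_Tu,\be(y_T)w}.$$
As the vectors $u$ span $\E$, this proves \eqref{E:weak}.
\end{proof}

\section{Logarithmic derivatives and lifts}\label{S:4}

In this section we assume that the $\al(x)$, $x\in S$, are essentially skew-adjoint and that \eqref{E:weak} holds. A \emph{lift} of a path $\ga$ is a strongly continuous map $U:\R\to\mathrm U(\cH)$ such that $(\ga(t),U(t))\in\widehat G$ and
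\begin{equation}\label{E:lift}
U(t)v=v+\int_0^tU(r)\be(\delta\ga(r))v\,dr,\qquad v\in\F.
\end{equation}
The definition and the next lemma also make sense on an open interval around $0$.

\begin{lem}\label{L:lift}
If $U_1,U_2$ lift $\ga_1,\ga_2$, then $U_1U_2$ lifts $\ga_1\ga_2$ and $U_1^{-1}$ lifts $\ga_1^{-1}$. Moreover
\begin{equation}\label{E:est}
\|U_1(t)v-U_2(t)v\|\leq\Big|\int_0^t\|\be(\delta(\ga_2^{-1}\ga_1)(r))v\|\,dr\Big|,\qquad v\in\F.
\end{equation}
In particular a path has at most one lift.
\end{lem}

\begin{proof}
For $v\in\F$ the vectors $U_2(t)v$ and $U_1(t)^{-1}v$ lie in $\F$. The product rule and Lemma~\ref{L:cov}(b) give
\begin{align*}
(U_1U_2v)'&=U_1U_2\,\be(\Ad(\ga_2)^{-1}\delta\ga_1+\delta\ga_2)v=U_1U_2\,\be(\delta(\ga_1\ga_2))v,\\
(U_1^{-1}v)'&=-\be(\delta\ga_1)U_1^{-1}v=-U_1^{-1}\be(\Ad(\ga_1)\delta\ga_1)v=U_1^{-1}\be(\delta(\ga_1^{-1}))v.
\end{align*}
The estimate follows from \eqref{E:lift} for $U_2^{-1}U_1$.
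\end{proof}

\begin{lem}\label{L:var}
Let $\ga:\R^2\to G$ be smooth, and suppose that each $\ga(s,\cdot)$ is a path with a lift $U(s,\cdot)$. Then $U$ is strongly continuous on $\R^2$, and
$$\partial_sU(s,t)v=U(s,t)\,\be\big(\ga(s,t)^{-1}\partial_s\ga(s,t)\big)v,\qquad v\in\F.$$
\end{lem}

\begin{proof}
Fix $s$. The path $\omega_h(t)=\ga(s,t)^{-1}\ga(s+h,t)$ has the lift $W_h(t)=U(s,t)^{-1}U(s+h,t)$. Put $\zeta(t)=\partial_h|_{h=0}\,\omega_h(t)=\ga(s,t)^{-1}\partial_s\ga(s,t)$. Since $\omega_0\equiv1$, the symmetry of second derivatives in a chart shows that $h^{-1}\delta\omega_h\to\zeta'$ locally uniformly as $h\to0$. By \eqref{E:lift}, $W_h(t)\to1$ strongly, locally uniformly in $t$, which proves the continuity. Using \eqref{E:lift} again, and $\zeta(0)=0$,
$$\frac{W_h(t)v-v}h=\int_0^tW_h(r)\be\Big(\frac{\delta\omega_h(r)}h\Big)v\,dr\longrightarrow\int_0^t\be(\zeta'(r))v\,dr=\be(\zeta(t))v.\qedhere$$
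\end{proof}

Call $y\in\fg$ \emph{good} if the one-parameter subgroup $\exp ty$ exists and has a lift $V_y(t)$. Then $V_y$ is a one-parameter group, because $t\mapsto V_y(s)^{-1}V_y(s+t)$ is also a lift. Each $x\in S$ is good, with $V_x(t)=e^{t\al(x)}$, by \eqref{E:weak}, Lemma~\ref{L:cov} and the inclusion $\be(x)\subseteq\overline{\al(x)}$.

The closed span of $\Ad(H)S$ is invariant under $\Ad(\exp tx)$, hence under $\ad x$, for all $x\in S$. So {\bf (S1)} and {\bf (S2)} alone imply
\begin{equation}\label{E:span}
\overline{\operatorname{span}}\,\Ad(H)S=\fg.
\end{equation}

\begin{lem}\label{L:good}
The elements of $\Ad(H)S$ are good.
\end{lem}

\begin{proof}
Let $x\in S$. If $h$ is a product of elements of $\exp(\R S)$, there is a $W$ with $(h,W)\in\widehat G$, and $WV_x(t)W^{-1}$ lifts $h\exp(tx)h^{-1}$. A general $h\in H$ is the limit of a net $(h_i)$ of such products. Let $V_i$ be the lift of $\ga_i(t)=h_i\exp(tx)h_i^{-1}$. The element $\delta(\ga_j^{-1}\ga_i)(t)$ is a continuous function of $(h_i,h_j,t)\in G\times G\times\R$ which vanishes when $h_i=h_j$. Hence it tends to $0$, locally uniformly in $t$. By \eqref{E:est}, $V_i(t)$ converges strongly, locally uniformly in $t$, and the limit is a unitary one-parameter group. It lifts $h\exp(tx)h^{-1}$, because $\widehat G$ is closed and \eqref{E:lift} passes to the limit.
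\end{proof}

The following proposition is the main step.

\begin{pro}\label{P:lift}
Let $\ga$ be a path and let $\Sigma\subseteq\fg$ span a dense subspace. If $\Ad(\ga(t))y$ is good for all $y\in\Sigma$ and $t\in\R$, then $\ga$ has a lift.
\end{pro}

\begin{proof}
Write $y_t=\Ad(\ga(t))y$, $\eta=\delta\ga$ and $\xi=\Ad(\ga)\eta$. By uniqueness it is enough to construct a lift on $(-T,T)$ for each $T>0$. Let $I=[-T,T]$ and $\K=L^2(I,\cH)$.

Let $\T$ be the space of $C^1$-maps $\phi:I\to\cH$ with values in $\F$ for which $(t,z)\mapsto\be(z)\phi(t)$ is continuous on $I\times\fg$. It contains $fw$ for $f\in C^1(I)$ and $w\in\F$, so it is dense in $\K$. Let $\T_0\subseteq\T$ consist of the maps vanishing at $\pm T$. For $\phi\in\T$ and $y\in\fg$ put
$$(L\phi)(t)=\phi'(t)-\be(\xi(t))\phi(t),\qquad(B_y\phi)(t)=\be(y_t)\phi(t).$$
The map $y\mapsto B_y\phi\in\K$ is linear and continuous. Let $\W=(L\T_0)^\perp$ be the space of weak solutions of $L\psi=0$, and let $P$ be the orthogonal projection onto $\W$.

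\smallskip
\emph{Step 1: symmetries of $\W$.} Let $y\in\Sigma$. The map $g(t,s)=\exp(sy_t)=\ga(t)\exp(sy)\ga(t)^{-1}$ is smooth, and $g^{-1}\partial_tg=\Ad(g)^{-1}\xi-\xi$. By Lemma~\ref{L:var}, with $t$ as the parameter, $V_{y_t}(s)$ is strongly continuous in $(t,s)$ and
$$\partial_tV_{y_t}(s)w=\be(\xi(t))V_{y_t}(s)w-V_{y_t}(s)\be(\xi(t))w,\qquad w\in\F.$$
Define a strongly continuous unitary group on $\K$ by
$$(\Pi_y(s)\psi)(t)=V_{y_t}(s)\psi(t).$$
By the preceding formula and the relation $\be(z)V_{y_t}(s)=V_{y_t}(s)\be(\Ad(g(t,s))^{-1}z)$, it preserves $\T$ and $\T_0$ and commutes with $L$. Hence it commutes with $P$. By \eqref{E:lift} its generator extends $B_y$.

\smallskip
\emph{Step 2: weak solutions have constant norm.} Let $\phi\in\T$, $\psi=P\phi$, and $\Lambda(y)=PB_y\phi$ for $y\in\fg$. For $y\in\Sigma$, Step 1 gives $\Lambda(y)=\partial_s|_{s=0}\,\Pi_y(s)\psi$. The unitary operators $\Pi_y(s)$ commute with multiplication by any real $f\in L^\infty(I)$. Differentiating at $s=0$, we obtain
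\begin{equation}\label{E:Lambda}
\ps{f\Lambda(y),\chi}_\K=-\ps{f\psi,B_y\chi}_\K\quad(\chi\in\T),\qquad\re\ps{f\Lambda(y),\psi}_\K=0.
\end{equation}
By linearity and continuity, \eqref{E:Lambda} holds for all $y\in\fg$. Let $1_r$ be the indicator function of $[r,T]$, and put
$$\theta=\Lambda(\eta(-T))+\int_{-T}^T1_r\,\Lambda(\eta'(r))\,dr\in\K,$$
where the integrand is a continuous $\K$-valued function. For $\chi\in\T$ we have
$$\be(\xi)\chi=B_{\eta(-T)}\chi+\int_{-T}^T1_r\,B_{\eta'(r)}\chi\,dr.$$
So \eqref{E:Lambda} gives $\ps{\theta,\chi}_\K=-\ps{\psi,\be(\xi)\chi}_\K$, and also $\re\ps{\theta(t),\psi(t)}=0$ almost everywhere. Since $\psi\in\W$, the first identity says that $\ps{\theta,\chi}_\K=-\ps{\psi,\chi'}_\K$ for $\chi\in\T_0$. Thus $\psi$ is, up to a constant vector, the indefinite integral of $\theta$. The second identity now shows that $\|\psi(t)\|$ is constant.

The subspace $P\T$ is dense in $\W$, and we have shown that on it the uniform norm is a multiple of the norm of $\K$. Therefore every $\psi\in\W$ is continuous and has constant norm. Testing against $fw\in\T_0$, we also get
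\begin{equation}\label{E:ode}
\frac d{dt}\ps{\psi(t),w}=-\ps{\psi(t),\be(\xi(t))w},\qquad\psi\in\W,\ w\in\F.
\end{equation}

\smallskip
\emph{Step 3: existence of weak solutions.} We use the duality argument of Lions \cite{LIO}. Let $|\tau|<T$ and $u\in\cH$. For $\chi\in\T_0$ we have $\frac d{dt}\|\chi\|^2=2\re\ps{L\chi,\chi}$. Hence $\|\chi(\tau)\|\leq2\int_J\|L\chi\|\,dt$, both for $J=[-T,\tau]$ and for $J=[\tau,T]$. The Riesz theorem, applied in each space $L^2(J,\cH)$, gives a $\psi\in\K$ with
$$\int_{-T}^\tau\ps{\psi,L\chi}\,dt=\ps{u,\chi(\tau)}=-\int_\tau^T\ps{\psi,L\chi}\,dt,\qquad\chi\in\T_0.$$
Then $\psi\in\W$. For $\chi=fw$ with $f$ real, \eqref{E:ode} shows that the left side equals $f(\tau)\ps{\psi(\tau),w}$. So $\psi(\tau)=u$.

\smallskip
\emph{Step 4: the lift.} By Steps 2 and 3, the rule $U(t)\psi(0)=\psi(t)$, $\psi\in\W$, defines a strongly continuous family of unitary operators for $|t|<T$. By Step 1,
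$$U(t)V_y(s)=V_{y_t}(s)U(t),\qquad y\in\Sigma.$$
Differentiation at $s=0$ gives $\ps{U(t)\be(y)v,w}=-\ps{U(t)v,\be(y_t)w}$ for $v,w\in\F$. This extends from $y\in\Sigma$ to all $y\in\fg$, so $(\ga(t),U(t))\in\widehat G$. Taking $y=\eta(t)$ and using \eqref{E:ode}, we find $\frac d{dt}\ps{U(t)v,w}=\ps{U(t)\be(\eta(t))v,w}$. This is \eqref{E:lift}.
\end{proof}

\section{The Trotter formula}\label{S:5}

This section is independent of the representation. The formula below is known for locally exponential groups \cite{NS}. It was also proved under assumptions on the evolution map for curves that are merely continuous or regulated, by Gl\"ockner \cite{GLO} and Hanusch \cite{HAN,HAN2}; see \cite[Problem IV.12]{NEE3} for the general question. To handle all regular groups we use modified equations, as in the backward error analysis of numerical integrators \cite[Ch.~IX]{HLW}.

\begin{pro}\label{P:trotter}
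Let $G$ be regular or locally exponential, and let $c$ be a path with $c'(0)=x$. Then $c(t/n)^n\to\exp tx$, uniformly for $t$ in compact sets.
\end{pro}

\begin{proof}
If $G$ is locally exponential, then $c(h)=\exp(hz(h))$ for small $h$, with $z$ continuous and $z(0)=x$. So $c(t/n)^n=\exp(tz(t/n))$ and the claim follows.

Let $G$ be regular, and fix $T>0$ and a neighbourhood $\Omega$ of $1$. There are an integer $k$ and a continuous seminorm $p$ on $\fg$ such that
\begin{equation}\label{E:evol}
\max_{0\leq i\leq k}\ \max_{0\leq s\leq1}p(\xi^{(i)}(s))\leq1\quad\Longrightarrow\quad\evol(\xi)\in\Omega.
\end{equation}
Take a $\fg$-valued chart $\kappa$ with $\kappa(1)=0$ and $T_1\kappa=\mathrm{id}$. The symbol $O$ refers to every continuous seminorm.

For each $l\geq1$ there is a $\fg$-valued polynomial $z(h)$ with $z(0)=x$ such that $\epsilon(h)=\exp(-hz(h))c(h)$ satisfies $\kappa(\epsilon(h))=O(h^{l+1})$. For $l=1$ take $z(h)=x$. Given $z$ for some $l$, write $\kappa(\epsilon(h))=h^{l+1}u+O(h^{l+2})$. The map
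$$\Psi(s,h)=\kappa\big(\exp(-hz(h)-su)\,c(h)\big)$$
is smooth near $(0,0)$, and $\partial_s\Psi(0,0)=-u$. Hence $\Psi(h^{l+1},h)=O(h^{l+2})$, so $z(h)+h^lu$ works for $l+1$.

Now take $l=k+1$. Then $(\delta\epsilon)^{(i)}(h)=O(h^{k+1-i})$ for $i\leq k$. For $|t|\leq T$ put $h=t/n$ and $g=\exp(hz(h))$. We have $c(h)=g\epsilon(h)$, so
$$c(h)^n=(g\epsilon(h)g^{-1})(g^2\epsilon(h)g^{-2})\cdots(g^n\epsilon(h)g^{-n})\,g^n.$$
Choose a smooth $\rho:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Put $\zeta(r)=h\rho'(r)\,(\delta\epsilon)(h\rho(r))$, and define a smooth curve $\xi$ by
$$\xi(s)=n\Ad(g^j)\,\zeta(ns-j+1),\qquad\tfrac{j-1}n\leq s\leq\tfrac jn,\quad1\leq j\leq n.$$
On the $j$th interval, $\xi$ is the logarithmic derivative of $g^j\epsilon(h\rho(ns-j+1))g^{-j}$. Therefore $c(h)^n=\evol(\xi)g^n$.

The derivatives of $\zeta$ of order at most $k$ are $O(h^{k+2})$. The elements $g^j$ lie in the compact set $\{\exp(\tau z(\tau')):|\tau|,|\tau'|\leq T\}$, which acts equicontinuously on $\fg$. Thus, for $i\leq k$,
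$$p(\xi^{(i)}(s))\leq Cn^{i+1}|h|^{k+2}\leq CT^{k+2}/n,$$
with $C$ independent of $s$, $t$ and $n$. By \eqref{E:evol}, $c(t/n)^n\in\Omega\exp(tz(t/n))$ for all large $n$ and all $|t|\leq T$. Since $\exp(tz(t/n))\to\exp tx$ uniformly and $\Omega$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:S}]
In both cases $G$ has a smooth exponential function, so {\bf (S1)} holds. The set $\{y\in\fg:\exp(\R y)\subseteq H\}$ is closed and contains $\Ad(H)S$. It is a linear subspace, by Proposition~\ref{P:trotter} applied to $c(t)=\exp(ty)\exp(ty')$. By \eqref{E:span} it is all of $\fg$. Hence $H$ is the closed subgroup generated by $\exp\fg$, which is normal.
\end{proof}

\section{Proof of the main theorems}\label{S:6}

Theorem~\ref{T} follows from Theorem~\ref{T:crit} and Propositions~\ref{P:I} and~\ref{P:Q}. It remains to prove Theorem~\ref{T:crit} and Corollary~\ref{C:2}.

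\begin{proof}[Proof of Theorem~\ref{T:crit}]
Suppose that $\al$ integrates to $\pi$. For $x\in S$ the generator of $\pi(\exp tx)$ extends $\al(x)$, so $\pi(\exp tx)=e^{t\al(x)}$. Then \eqref{E:weak} follows from the relation $\pi(g)\dpi(y)=\dpi(\Ad(g)y)\pi(g)$.

Conversely, assume \eqref{E:weak}. By \eqref{E:span} and Lemma~\ref{L:good}, Proposition~\ref{P:lift} applies with $\Sigma=\Ad(H)S$ to every path with values in $H$. By {\bf (S3)} this includes the paths $g\exp(tx)g^{-1}$ with $g\in G$ and $x\in S$. So all elements of $\Ad(G)S$ are good. A second application of Proposition~\ref{P:lift}, with $\Sigma=\Ad(G)S$, shows that every path $\ga$ in $G$ has a lift $U_\ga$.

\smallskip
\emph{Construction of $\pi$.} Let $\kappa$ be a chart with $\kappa(1)=0$ which maps an open neighbourhood $\Omega$ of $1$ onto a convex set. For $g\in\Omega$ put $\pi(g)=U_\ga(1)$, where $\ga$ is a path in $\Omega$ with $\ga(1)=g$. Any two such paths are joined by a smooth family of such paths, obtained from convex combinations in the chart. By Lemma~\ref{L:var}, $\pi(g)$ is well defined. By Lemma~\ref{L:lift}, $\pi(gh)=\pi(g)\pi(h)$ for $g$ and $h$ near $1$. Since $G$ is simply connected, the monodromy principle \cite[Ch.~III, \S6, no.~1]{BOU} shows that $\pi$ agrees near $1$ with a homomorphism $G\to\mathrm U(\cH)$, again denoted by $\pi$. We shrink $\Omega$ so that the two agree on $\Omega$. As $G$ is connected, $(g,\pi(g))\in\widehat G$ for all $g$.

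Let $\rho:\R\to[0,1]$ be smooth with $\rho(0)=0$ and $\rho(1)=1$, and let $\ga_g(t)=\kappa^{-1}(\rho(t)\kappa(g))$. Then $\delta\ga_g(t)$ is continuous in $(g,t)$ and vanishes for $g=1$. By \eqref{E:lift}, $\pi(g)v\to v$ as $g\to1$ for every $v\in\F$. So $\pi$ is continuous.

\smallskip
\emph{Smoothness.} For a path $\ga$ in $\Omega$ we have $\pi(\ga(\tau))=U_\ga(\tau)$, because $t\mapsto U_\ga(\tau t)$ lifts $t\mapsto\ga(\tau t)$. By translation, for every smooth curve $\ga$ in $G$,
\begin{equation}\label{E:der}
\frac d{dt}\pi(\ga(t))v=\pi(\ga(t))\be(\delta\ga(t))v,\qquad v\in\F.
\end{equation}
Fix $v\in\F$ and consider the continuous maps
$$F_k(g,y_1,\dots,y_k)=\pi(g)\be(y_1)\cdots\be(y_k)v,\qquad k\geq0.$$
By \eqref{E:der}, the derivative of $F_k$ along a smooth curve $(\ga,y_1,\dots,y_k)$ is
$$F_{k+1}(\ga,\delta\ga,y_1,\dots,y_k)+\sum_{i=1}^kF_k(\ga,y_1,\dots,y_i',\dots,y_k).$$
So all the $F_k$ are $C^1$, and by induction they are smooth. Thus $\D\subseteq\F\subseteq\cH^\infty$ and $\dpi(y)|_\F=\be(y)$. Hence $\al$ integrates to $\pi$.

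\smallskip
\emph{Uniqueness.} More generally, let $\pi'$ be a continuous unitary representation on a Hilbert space $\cH'\supseteq\cH$ such that $\D$ consists of smooth vectors and $\dpi'(y)|_\D=\al(y)$ for $y\in\fg_0$. Let $Q$ be the orthogonal projection onto $\cH$. If $u$ is a smooth vector of $\pi'$, the maps $Q\,\dpi'(y_1)\cdots\dpi'(y_k)u$ satisfy \eqref{E:F} for the vector $Qu$. Hence $Qu\in\F$ and $\be(y)Qu=Q\,\dpi'(y)u$.

Let $v\in\D$ and let $\ga$ be a path. Then $Q\pi'(\ga(t))v$ and $\pi(\ga(t))v$ both take values in $\F$ and solve
$$\phi'=\be(\Ad(\ga)\delta\ga)\phi,\qquad\phi(0)=v.$$
By skew-symmetry their difference has constant norm, so they coincide. Therefore $Q\pi'(g)v=\pi(g)v$ for all $g\in G$. Comparing norms, we get $\pi'(g)v=\pi(g)v$. So $\cH$ is invariant under $\pi'$ and $\pi'|_\cH=\pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:2}]
Let $(\al,\D,v)$ be the GNS representation of $\lambda$, so that $\D=\al(\mathcal U)v$. For $D\in\mathcal U$,
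$$\|\al(y_1)\cdots\al(y_k)\al(D)v\|^2=|\lambda(D^*y_k\cdots y_1y_1\cdots y_kD)|.$$
Hence the multilinear maps \eqref{E:cont} are continuous at $0$, and so continuous. Also $\|\al(x)^nv\|^2=|\lambda(x^{2n})|$, so $v$ is quasi-analytic for every $\al(x)$, $x\in S$. Thus {\bf (Q)} holds and Theorem~\ref{T} provides $\pi$. The closed span of $\pi(G)v$ contains $\dpi(\mathcal U)v=\D$, so $v$ is cyclic.

If $(\pi',v')$ is another such pair, then $\al(D)v\mapsto\dpi'(D)v'$ embeds $\cH$ isometrically in the space $\cH'$ of $\pi'$. By the uniqueness argument above, $\cH$ is invariant under $\pi'$ and $\pi'|_\cH=\pi$. Since $v'$ is cyclic, $\cH=\cH'$.
\end{proof}

\end{document}
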